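\documentclass[a4paper,USenglish]{lipics-v2016}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rch}{\mathsf{rch}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\atom}{\mathsf{atom}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Words}{\mathscr{A}}
\newcommand{\At}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\base}{\mathbf{b}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Optimal Query Bounds for Categorical Automata Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The correctness theorem of the categorical automata learning framework CALF applies once the learner's data reach or separate all states of the target. It does not say how many queries this takes. We give an exact correctness criterion, derive from it a query bound for automata in locally finite varieties, and prove matching lower bounds. Automata with $n$ orbits under a finite symmetry group $G$ of the alphabet $A$ take $\Theta(|A||G|n^2)$ queries. For DFAs, the bound $\Theta(|A|n^2)$ holds for hypotheses of any polynomial size. Nominal automata over $\Sigma\times\At$ with $n$ orbits and dimension $k$ take $\Theta(|\Sigma|(k+1)!\,n^2)$ queries, and they are not polynomially learnable.
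\end{abstract}

\section{Introduction}

Angluin's algorithm~\cite{angluin87} infers a DFA from membership and equivalence queries, and it has been adapted to many other kinds of automata. Van Heerdt, Sammartino, and Silva~\cite{calf} gave these adaptations a common foundation, CALF. Its main theorem shows that a closed and consistent hypothesis is the target, provided that the learner's data already reach all states of the target or already separate them. Later frameworks replaced this proviso by an iteration that terminates under chain conditions~\cite{urbat,colcombet,trees}.

The natural quantitative form of the correctness theorem would give the exact number of queries needed to obtain a correct hypothesis. To our knowledge this number was unknown even for DFAs. The best algorithms use on the order of $|A|n^2$ queries~\cite{rs,lsharp}, while the lower bounds on the total number of queries are of order $|A|n\log n$~\cite{balcazar,kruger}. For nominal automata with $n$ orbits and dimension $k$, the best upper bound we know is $n^{O(k)}/k^k$~\cite{zhou}, and we know of no superpolynomial lower bound.

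This paper determines the number up to a constant factor for DFAs, for automata with a finite symmetry group, and for nominal automata. The upper bounds rest on a correctness theorem that needs no consistency and makes no assumption on the states reached or separated.

\section{Overview}

We fix the setting, define the cost of learning, and state the main theorem.

\subparagraph{Automata.}
As in~\cite{calf}, we work in a category $\mathbf{C}$ with a factorization system $(\E,\M)$ consisting of epis and monos, an endofunctor $F$ preserving $\E$, and objects $I$ and $Y$. An \emph{input system} is an object $X$ with maps $\init_X\colon I\to X$ and $\delta_X\colon FX\to X$. An \emph{automaton} also has a map $\out_X\colon X\to Y$. We assume an initial input system $\Words$ and write $\rch_X\colon\Words\to X$ for the unique homomorphism. The language of $X$ is $\lang_X=\out_X\circ\rch_X$, and $X$ is \emph{reachable} if $\rch_X\in\E$. A reachable automaton is \emph{minimal} if every reachable automaton with the same language has a homomorphism to it. The reachable and observable automata of~\cite{calf} have this property.

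\subparagraph{Symmetries.}
Let a finite group $G$ act faithfully on a finite alphabet $A$. A \emph{$G$-automaton} is an automaton in the category of $G$-sets, with $F=(-)\times A$, $I=1$, and $Y=2$. Thus it is a DFA on whose states $G$ acts, preserving the initial state, the transitions, and acceptance. A \emph{base} is a word fixed only by the identity of $G$. There is always a base of length at most $\log_2|G|$.

A \emph{nominal automaton}~\cite{bkl} is defined in the same way for the group of finite permutations of a countably infinite set $\At$ of \emph{atoms}. We take $A=\Sigma\times\At$ with $\Sigma$ finite. Each state $x$ must have a finite \emph{support}, that is, a set of atoms such that every permutation fixing it pointwise fixes $x$. There is then a least support $\supp(x)$, and the \emph{dimension} of the automaton is the largest size of such a set. In both settings, the \emph{size} of an automaton is its number of orbits.

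\subparagraph{Queries.}
The learner knows a class containing the target language $\lang$. A \emph{membership query} returns a value $\lang(z)$. An \emph{equivalence query} proposes an automaton. If its language is $\lang$, the learner has succeeded. Otherwise the teacher returns a counterexample $z$ together with $\lang(z)$. The \emph{query complexity with hypothesis size $s$} is the least worst-case number of queries, of both kinds together, made by a learner that only proposes automata of size at most $s$. Hypotheses in CALF are never larger than the target, so they fall under the case $s=n$ below.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds for targets of size at most $n$ and hypothesis size $s\ge n$.
\begin{enumerate}
\item Suppose $A$ has at least two $G$-orbits and a base of length $d$. If $n\ge C(d+1)$ and $s\le c|A|n^2$, the query complexity of $G$-automata is $\Theta(|A||G|n^2)$.
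\item Fix $r\ge1$. If $|A|\ge2$, $n$ is large in terms of $r$, and $s\le n^r$, the query complexity of DFAs is $\Theta(|A|n^2)$.
\item Suppose $|\Sigma|\ge2$, $k\ge1$, and $n\ge C(k+1)$. If $s\le c|\Sigma|kn^2$, the query complexity of nominal automata of dimension at most $k$ is $\Theta(|\Sigma|(k+1)!\,n^2)$. If $s\le2^{n/4}$, it still exceeds $k!/12$.
\end{enumerate}
The implied constants are absolute, except that the lower one in (2) depends on $r$. The upper bounds hold for all $n$. The lower bounds also hold for randomized learners that succeed with probability above $1/2$.
\end{theorem}

Some bound on $s$ is necessary: with arbitrarily large hypotheses, majority voting~\cite{littlestone} learns DFAs in $O(|A|n\log n)$ queries. The condition on $n$ in (3) is mild, since a reachable nominal automaton of size $n$ has dimension below $n$.

Section~\ref{sec:correct} proves the correctness theorem, and Section~\ref{sec:refute} turns it into an algorithm. Section~\ref{sec:nominal} refines the algorithm for nominal automata. Section~\ref{sec:lower} proves the lower bounds.

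\section{An Exact Correctness Theorem}\label{sec:correct}

A CALF hypothesis is built by separating states. We build ours by identifying them, according to equations that the learner has no evidence against.

\begin{definition}[Guess and Hypothesis]
A \emph{guess} over $\alpha\colon S\to\Words$ is a pair of morphisms $\lambda\colon R\to\Words$ and $\rho\colon R\to S$. It \emph{holds} in an input system $X$ if $\rch_X\circ\lambda=\rch_X\circ\alpha\circ\rho$. It is \emph{closed} if $\init_\Words$ and $\delta_\Words\circ F\alpha$ factor through the $\M$-part of $\lambda$. A \emph{hypothesis} for the guess is a reachable input system in which it holds and that has a homomorphism to every input system in which it holds.
\end{definition}

For DFAs, $S$ is a set of words, and a closed guess equates the empty word and each one-letter extension of a word in $S$ with some word in $S$. The hypothesis is the quotient of $A^*$ by the right congruence that these equations generate.

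\begin{theorem}\label{thm:correct}
Consider a closed guess over $\alpha\colon S\to\Words$ with hypothesis $H$, and a minimal automaton $Q$.
\begin{enumerate}
\item If the guess holds in a reachable input system $X$, then $\rch_X\circ\alpha\in\E$. In particular, $H$ is a quotient of $S$.
\item $H$ has an output map with $\lang_H=\lang_Q$ if and only if the guess holds in $Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Factorize $\rch_X\circ\alpha=m\circ e$, with $e\colon S\to J$, and $\lambda=m'\circ e'$. Since the guess holds, $(\rch_X\circ m')\circ e'=m\circ(e\circ\rho)$, so $\rch_X\circ m'$ factors through $m$ by the diagonal property. By closedness, so do $\init_X=\rch_X\circ\init_\Words$ and
\[
\delta_X\circ Fm\circ Fe=\rch_X\circ\delta_\Words\circ F\alpha .
\]
As $Fe\in\E$, a second diagonal shows that $\delta_X\circ Fm$ factors through $m$. Thus $J$ is an input system and $m$ a homomorphism, whence $\rch_X=m\circ\rch_J$. As $\rch_X\in\E$, a third diagonal gives a section of the mono $m$, which is therefore an isomorphism.

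(2) If the guess holds in $Q$, there is a homomorphism $h\colon H\to Q$, and we take $\out_H=\out_Q\circ h$. Conversely, if $\lang_H=\lang_Q$, minimality gives a homomorphism $h\colon H\to Q$. Then $\rch_Q=h\circ\rch_H$, so the guess holds in $Q$.
\end{proof}

To compare this with~\cite{calf}, assume finite coproducts and pullbacks, with $\E$ stable under pullback. Take a closed wrapper $(\sigma,\pi)$ for $Q$ with $\sigma=\rch_Q\circ\alpha$. Let $R$ consist of the pairs in $(I+FS)\times S$ that $\pi$ does not separate. This defines a closed guess. If $\pi\in\M$, the guess holds in $Q$, so (1) gives $\sigma\in\E$ and the CALF hypothesis is isomorphic to $Q$. This is one half of the CALF theorem for such wrappers. The proof of its other half also goes through $\pi\in\M$. Theorem~\ref{thm:correct} thus replaces a sufficient condition by one that is also necessary.

\section{Learning by Refutation}\label{sec:refute}

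We now make Theorem~\ref{thm:correct} effective. Let $\mathbf{C}$ be a variety of finitary algebras, with surjections and injections as $\E$ and $\M$. Assume that input systems form a variety obtained by adding finitary operations and equations. This covers word and tree automata, $G$-automata, and automata in semilattices or modules.

For a set $R$ of equations $x=y$ between elements of $\Words$, let $\sim_R$ be the congruence of input systems that it generates. Then $z\sim_R z'$ exactly when a finite \emph{chain} joins $z$ to $z'$ in which consecutive elements are $\kappa(x)$ and $\kappa(y)$, in some order, for an equation $x=y$ in $R$ and a context (unary polynomial) $\kappa$. For word automata with symmetries, contexts have the form $\kappa(x)=(gx)w$.

To \emph{refute} $x=y$ is to exhibit a context $\kappa$ for which the values $\lang(\kappa(x))$ and $\lang(\kappa(y))$ are known and different. A refuted equation fails in every automaton accepting $\lang$. Our learners record an equation as refuted only when the following procedure returns it.

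\begin{lemma}\label{lem:refute}
Let $\lang$ belong to a known finite class $\K$. There is a procedure that, given $R$ and $z\sim_R z'$ with known and different values under $\lang$, refutes an equation in $R$. Any $j$ calls during one run make at most $2j+2\log_2|\K|$ membership queries in total.
\end{lemma}
\begin{proof}
Let $V\subseteq\K$ contain the languages consistent with all answers so far, and let $f(x)$ be a most frequent value at $x$ among them. Then $f(z)\ne f(z')$, so $f$ differs on two consecutive elements of a chain from $z$ to $z'$. Query both. If the answers agree with $f$, they refute an equation. Otherwise $V$ shrinks by at least half, and we try again. The second case occurs at most $\log_2|\K|$ times in the whole run.
\end{proof}

Write $\gen U$ for the $\mathbf{C}$-subalgebra of $\Words$ generated by $U$. Suppose each finite $U\subseteq\Words$ comes with a finite set $\partial U\subseteq\Words$ of \emph{successors}, monotone in $U$, such that $\gen{\partial U}$ contains the image of $\init_\Words$ and the image of $F\gen U$ under $\delta_\Words$.

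\begin{theorem}\label{thm:upper}
Let $\K$ be a finite class of languages, each accepted by an automaton in which every chain of $\mathbf{C}$-subalgebras has at most $n$ strict inclusions. Suppose $|\partial U|\le t$ and $|\gen U|\le N$ whenever $|U|\le n$. Then $\K$ can be learned with at most
\[
3tN+2\log_2|\K|+n+1
\]
queries, using hypotheses generated in $\mathbf{C}$ by at most $n$ elements.
\end{theorem}
\begin{proof}
Start with $U=\emptyset$ and repeat the following.
\begin{enumerate}
\item If some $x\in\partial U$ has all equations $x=y$ with $y\in\gen U$ refuted, add $x$ to $U$ and query $\lang(x)$.
\item Otherwise, let $R$ contain one such unrefuted equation for each $x\in\partial U$. These equations present a closed guess with hypothesis $H=\Words/{\sim_R}$. By Theorem~\ref{thm:correct}, $\gen U\to H$ is surjective. Since $\lang$ is a morphism, it is known on $\gen U$.

If two related elements of $\gen U$ have different values, apply Lemma~\ref{lem:refute} to them. If not, these values define an output map on $H$, and we propose $H$. A counterexample $z$ satisfies $z\sim_R y$ for some $y\in\gen U$, and $\lang(z)\ne\lang_H(z)=\lang(y)$. Apply Lemma~\ref{lem:refute} to $z$ and $y$.
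\end{enumerate}
Let $Q$ be an automaton for $\lang$ as in the statement. Step 1 strictly enlarges the subalgebra $\rch_Q(\gen U)$, so it is taken at most $n$ times. Each unsuccessful step 2 makes at most one equivalence query and refutes a new equation. At most $tN$ equations ever occur, and the bound follows.
\end{proof}

\begin{example}\label{ex:G}
For $G$-automata of size at most $n$, take $\partial U=\{\varepsilon\}\cup U\cdot A$, so that $t=n|A|+1$ and $N=n|G|$. Such an automaton is specified by $n$ stabilizer subgroups, $n$ output bits, an initial state, and the $n|A|$ successors of its orbit representatives. Hence $\log_2|\K|=O(n|G|+n|A|\log(2n|G|))$, and $O(|A||G|n^2)$ queries suffice. This proves the upper bounds in Theorem~\ref{thm:main}(1,2).
\end{example}

\section{Nominal Automata}\label{sec:nominal}

A nominal successor has infinitely many candidate targets, and the learner must also discover supports. We handle both with a fixed pool of $k+1$ atoms. To obtain the optimal bound, the permutations of the pool must be tried in a suitable order. For $J\subseteq B$, let $\Sym(J)$ be the group of permutations of $B$ that fix everything outside $J$. The next lemma is proved in Appendix~\ref{sec:order}.

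\begin{lemma}\label{lem:order}
There is a constant $C_0$ such that the permutations of any finite set $B$ can be listed as $g_1,g_2,\dots$ so that every coset $g\,\Sym(J)$ with $\emptyset\ne J\subseteq B$ contains some $g_j$ with $j\le C_0|B|!/|J|^2$.
\end{lemma}

We use the following standard facts~\cite{pitts}. Equivariant maps do not enlarge supports. The element $gx$ depends only on the restriction of $g$ to a support of $x$. If $c\notin\supp(x)$, then $b\notin\supp(x)$ if and only if $(b\;c)x=x$. Finally, two elements of one orbit that are supported by a finite set $B$ are related by a permutation of $B$.

Fix an ordered set $B$ of $k+1$ atoms and an atom $c\notin B$. The learner keeps a set $U$ of words over $\Sigma\times B$, initially $\{\varepsilon\}$, and queries their values. It considers two kinds of equations:
\begin{align*}
u&=(b\;c)u &&\text{for $u\in U$, $b\in B$} &&\text{(\emph{forgetting}),}\\
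ua&=gv &&\text{for $u,v\in U$, $a\in\Sigma\times B$, $g\in\Sym(B)$} &&\text{(\emph{transition}).}
\end{align*}
Let $B_u$ contain the atoms $b$ whose forgetting equation for $u$ is refuted. They lie in the support of the target state reached by $u$, so $|B_u|\le k$. Let $c_u$ be the least atom of $B\setminus B_u$. A \emph{slot} is a pair $(u,a)$ with $\atom(a)\in B_u\cup\{c_u\}$. Slots remain slots as $B_u$ grows.

Let $R_0$ be the set of unrefuted forgetting equations. If $R\supseteq R_0$, the class $[u]$ in the nominal set $A^*/{\sim_R}$ is supported by $B_u$.

\begin{definition}[Eligible Equation]
A transition equation $ua=gv$ is \emph{eligible} if
\begin{enumerate}
\item[(i)] $g(B_v)\subseteq B_u\cup\{\atom(a)\}$, and
\item[(ii)] there is no refuted equation $ua=g'v$ such that $g'$ agrees with $g$ on $B_v$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:eligible}
If $ua=gv$ is neither refuted nor eligible, one call of Lemma~\ref{lem:refute} refutes it or enlarges some $B_w$.
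\end{lemma}
\begin{proof}
Let $R$ be $R_0$ together with this equation. If (ii) fails for $g'$, then $ua\sim_R gv\sim_R g'v$. If (i) fails at $b\in B_v$, then $g(b)$ is outside the support of $[ua]=[gv]$, so $b\notin\supp[v]$ and $v\sim_R(b\;c)v$. In both cases the two sides of a refuted equation are related. Its context yields two related words with known and different values.
\end{proof}

\begin{theorem}\label{thm:nominal}
Nominal automata of size at most $n$ and dimension at most $k$ can be learned with $O(|\Sigma|(k+1)!\,n^2)$ queries, using hypotheses from the same class.
\end{theorem}
\begin{proof}
List $\Sym(B)$ as in Lemma~\ref{lem:order} and repeat the following.
\begin{enumerate}
\item If a slot $(u,a)$ has no eligible equation, perform a \emph{search}. For $j=1,2,\dots$ and, for each $j$, for all $v\in U$, apply Lemma~\ref{lem:eligible} to $ua=g_jv$ until it is refuted or eligible. Stop at the first equation found eligible. If all are refuted, add $ua$ to $U$.
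\item Otherwise, let $R$ be $R_0$ together with one eligible equation for each slot. Proceed with $H=A^*/{\sim_R}$ as in step 2 of Theorem~\ref{thm:upper}, where $\gen U$ is the union of the orbits of $U$.
\end{enumerate}

\emph{Size of the hypotheses.} If $\atom(a)\notin B_u$, the transposition $\tau$ of $\atom(a)$ and $c_u$ fixes $[u]$. Then $ua\sim_R\tau(u\cdot\tau a)$, and $(u,\tau a)$ is a slot. So in step 2 every $ua$ with $u\in U$ and $a\in A$ is related to an element of $\gen U$, and by induction so is every word. Hence $H$ has at most $|U|$ orbits and dimension at most $k$. A word added to $U$ reaches a new orbit of the target, since all the states concerned are supported by $B$. Thus $|U|\le n$.

Each search enlarges $U$ or some $B_w$, and each unsuccessful step 2 refutes a new equation. So the algorithm terminates, and it remains to count refutations. At most $nk$ of them concern forgetting equations.

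\emph{Transition equations refuted in step 2.} Fix a slot $(u,a)$ and a word $v$. By (ii), the equations $ua=gv$ refuted in step 2 give distinct partial maps $g|_{B_v}$. The domains of these maps form a chain. By (i), they are injections into the final set $B_u\cup\{\atom(a)\}$. If this set has $m$ elements, there are at most $\sum_{i\le m}m!/(m-i)!\le3\,m!$ such maps. For each $u$, at most $k|\Sigma|$ slots have $m\le k$, and the remaining $|\Sigma|$ slots have $m\le k+1$. The total is at most $6|\Sigma|(k+1)!\,n^2$.

\emph{Transition equations refuted in searches.} At most $n$ searches enlarge $U$, and each refutes at most $n(k+1)!$ transition equations. Any other search stops at an eligible equation $ua=g_jv$, having refuted at most $nj$ of them. Write $i_w=|B\setminus B_w|\ge1$ for the values at that moment.

All equations $ua=g_{j'}v$ with $j'<j$ are refuted. By (ii), $g_j$ is therefore the first element of its coset of $\Sym(B\setminus B_v)$, so $j\le C_0(k+1)!/i_v^2$. By (i), $i_u\le i_v+1\le2i_v$. Hence
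\[
j\le 4C_0(k+1)!/i_w^2\qquad\text{for both }w=u\text{ and }w=v .
\]
The equation was not eligible when the search began, so $B_w$ has grown during the search for one of these $w$. Charge the search to the pair $(w,i_w)$. No pair is charged twice, so these searches refute at most
\[
n\sum_{i\ge1}4C_0\,n\,(k+1)!/i^2=O((k+1)!\,n^2)
\]
transition equations.

\emph{Size of the class.} An orbit is specified by its dimension $i\le k$ and a subgroup of $S_i$~\cite{bkl}. Choose orbit representatives supported by the first $k$ atoms of $B$. The transitions are determined by the $(k+1)|\Sigma|$ successors of each representative under $\Sigma\times B$. Each successor is one of at most $n(k+1)!$ states supported by $B$. So
\[
\log_2|\K|=O\bigl(n\,k!+n|\Sigma|(k+1)\log(2n(k+1)!)\bigr)=O(|\Sigma|(k+1)!\,n^2),
\]
and Lemma~\ref{lem:refute} gives the stated number of queries.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

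Our hard targets test whether two inputs collide under a secret map. On almost every word they agree with the language that tests whether the two inputs are equal. That language has no small automaton, so the teacher can answer equivalence queries with counterexamples that disclose almost nothing.

\subsection{Default Languages}

Let the target $\lang\colon A^*\to2$ be determined by a random secret. The teacher keeps a \emph{record} $D$ of parts of the secret, initially empty. \emph{Extending} $D$ by a word $z$ adds further parts, chosen according to $D$ and $z$, that suffice to determine $\lang(z)$. Each record has a \emph{default language} $f_D$.

\begin{lemma}\label{lem:surprise}
Let $M\ge1$ and $\epsilon\le1/12$. Suppose every record $D$ obtained by fewer than $M$ extensions satisfies:
\begin{enumerate}
\item[(a)] $\Pr[\lang(z)\ne f_D(z)\mid D]\le\epsilon$ for every word $z$;
\item[(b)] no automaton of size at most $s$ accepts $f_D$.
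\end{enumerate}
Then there is a teacher against which a learner with hypothesis size $s$ succeeds within $M/(12\epsilon)$ queries with probability at most $2^{-M}$.
\end{lemma}
\begin{proof}
To \emph{probe} $z$ is to compare $\lang(z)$ with $f_D(z)$. If they differ, we speak of a \emph{surprise} and extend $D$ by $z$. On a membership query, the teacher probes the word and answers. On an equivalence query, it probes a shortest word on which the hypothesis differs from $f_D$, which exists by (b). If there is no surprise, this word is a counterexample and is returned. Otherwise the teacher tries again with the new record. After the $M$th surprise it answers in any truthful way.

Fix the learner's coins and let $q=\lfloor M/(12\epsilon)\rfloor$. The learner cannot succeed before the $M$th surprise. Until then, every probe is a surprise or completes a query. So success within $q$ queries requires $M$ surprises among the first $q+M$ probes.

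Fix a set $J$ of $M$ positions among these probes. Simulate the interaction as if exactly the probes in $J$ were surprises, consulting the secret only to extend the record at those positions. The word probed at a position in $J$ then depends only on the current record. By (a), it is a real surprise with conditional probability at most $\epsilon$. So the probability that the first $M$ surprises occur exactly at $J$ is at most $\epsilon^M$. Summing over $J$ gives at most
\[
\binom{q+M}{M}\epsilon^M\le\Bigl(\frac{e(q+M)\epsilon}{M}\Bigr)^M\le\Bigl(\frac e6\Bigr)^M\le2^{-M}.\qedhere
\]
\end{proof}

\subsection{Collision Languages}

Split $A$ into two nonempty $G$-invariant parts, and write $0$ and $1$ for arbitrary letters from them. Fix a base $\base$ of length $d$. An automaton can \emph{load} an element $g\in G$ by reading the word $g\base$. This takes $d$ orbits, formed by the proper prefixes of these words. It can \emph{check} a stored element $g$ by accepting exactly $g\base$, which takes $d+1$ orbits. One more orbit serves as a rejecting sink.

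\begin{theorem}\label{thm:lower}
Let $r\ge1$, and let $p\ge24\cdot3^r$ be a prime with $p\equiv2\pmod3$. Consider learning $G$-automata of size $(2r+4)p+2d+2$ with hypothesis size $s<|A|p^{r+1}/2$. Success with probability above $1/2$ requires more than $|A|p^2/(384\cdot3^r)$ queries. If $r=1$, it requires more than $|A||G|p^2/768$ queries.
\end{theorem}
\begin{proof}
\emph{A family of permutations.} For $x\in\F_p^r$ put
\[
\varphi_x(i)=(\cdots((i+x_1)^3+x_2)^3\cdots+x_r)^3 .
\]
Since $p\equiv2\pmod3$, cubing is bijective, so $\varphi_x$ permutes $\F_p$. For $x\ne y$, the polynomial $\varphi_x-\varphi_y$ is nonconstant. Indeed, write $\varphi_x=U^3$ and $\varphi_y=V^3$, where $U$ and $V$ are monic of the same positive degree. We have $U\ne V$, by induction on $r$ if $x$ and $y$ differ before the last coordinate, and directly otherwise. Moreover $U^3-V^3=(U-V)(U^2+UV+V^2)$, where the second factor has positive degree and leading coefficient $3\ne0$. Thus $\varphi_x$ and $\varphi_y$ agree on at most $3^r$ points. For $r=1$ they agree nowhere.

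\emph{The targets.} Let $\Omega=G\times\F_p$, with $G$ acting on the first component, and put $N=|\Omega|$. Let $\varphi_x$ act on the second component. The secret is a uniformly random family $(\beta_a)_{a\in A}$ of permutations of $\Omega$ satisfying $\beta_{ga}(g\omega)=g\beta_a(\omega)$. Equivalently, for one letter $a$ from each orbit, we choose independently a uniformly random permutation $\beta_a$ that commutes with the stabilizer of $a$.

A \emph{path} is a triple $u=(\omega,a,x)\in\Omega\times A\times\F_p^r$, and its \emph{endpoint} is $\Phi(u)=\varphi_x(\beta_a(\omega))$. For $\omega=(g,i)$, it is represented by the words
\begin{align*}
\enc(u)&=g\base\cdot0^i1\cdot a\cdot0^{x_1}1\cdots0^{x_r}1,\\
\dec(u)&=0^{x_r}1\cdots0^{x_1}1\cdot a\cdot0^i1\cdot g\base,
\end{align*}
with exponents read modulo $p$. The target accepts $\enc(u)\dec(v)$ if $\Phi(u)=\Phi(v)$, and it rejects all other words.

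To recognize this language, load $g$, enter the point $(g,0)$, and pass through $2r+4$ copies of $\Omega$ as in the table. Here $i$ is the second component, and ``next'' means moving to the following copy.
\[
\begin{array}{l|l|l}
\text{copies}&\text{on }0&\text{on }1\\\hline
1&i\mapsto i+1&\text{next}\\
2&\multicolumn{2}{l}{\text{on any letter $a$: apply $\beta_a$, next}}\\
3,\dots,r+2&i\mapsto i+1&i\mapsto i^3,\text{ next}\\
r+3,\dots,2r+2&i\mapsto(i^{1/3}-1)^3&i\mapsto i^{1/3},\text{ next}\\
2r+3&\multicolumn{2}{l}{\text{on any letter $a$: apply $\beta_a^{-1}$, next}}\\
2r+4&i\mapsto i-1&\text{if $i=0$, check the first component; else reject}
\end{array}
\]
The first half computes $\Phi(u)$, and the second half applies the inverse of the computation for $v$. This is a $G$-automaton of the stated size.

\emph{Records.} A \emph{cell} is a $G$-orbit of $\Omega\times A$. There are $T=p|A|$ cells, and the cell of a path $(\omega,a,x)$ is the orbit of $(\omega,a)$. A record lists the values $\beta_a(\omega)$ on some cells, called \emph{open}. The other cells are \emph{hidden}.

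To extend a record by $\enc(u)\dec(v)$, open the cells of $u$ and $v$. Then, for every orbit of letters over which more than half of the cells are open, open all cells over that orbit. Words of any other form leave the record unchanged. After $j$ extensions at most $4j$ cells are open. Put $M=\lfloor T/8\rfloor\ge T/16$. In all records under consideration, at least $T/2$ cells are then hidden. Given the record, the value $\beta_a(\omega)$ on a hidden cell is uniform on the points not yet used by $\beta_a$, and there are at least $N/2$ of these.

The default language agrees with the target on $\enc(u)\dec(v)$ if both cells are open. Otherwise it accepts this word exactly when $u=v$. It rejects words of any other form.

\emph{Condition (a).} The default can only err when $u\ne v$, one of the two cells is hidden, and $\Phi(u)=\Phi(v)$. By symmetry, let the cell of $u=(\omega,a,x)$ be hidden.

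If $v$ has a different cell, condition on its value too. Then $\beta_a(\omega)$ is uniform on at least $N/2-|G|\ge N/4$ points, of which at most one gives a collision. The probability is at most $4/N$.

If $v$ has the same cell, then $v=(g\omega,ga,y)$ and $\Phi(v)=\varphi_y(g\beta_a(\omega))$ for some $g$ and $y$. A collision forces $g=1$, by comparing first components, and hence $x\ne y$. At most $3^r|G|$ values of $\beta_a(\omega)$ then give a collision, and none does if $r=1$.

So (a) holds with $\epsilon=2\cdot3^r/p$ in general and with $\epsilon=4/N$ for $r=1$. Both values are at most $1/12$.

\emph{Condition (b).} At least $T|G|p^r/2$ paths have a hidden cell. For two distinct such paths $u$ and $v$, the default accepts $\enc(u)\dec(u)$ and rejects $\enc(v)\dec(u)$. An automaton for it therefore has at least $T|G|p^r/2$ states, and so at least $|A|p^{r+1}/2$ orbits.

Lemma~\ref{lem:surprise} now gives both bounds.
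\end{proof}

With a simpler secret we can allow exponentially large hypotheses.

\begin{proposition}\label{prop:exp}
If $n\ge4d+8$, learning $G$-automata of size at most $n$ with hypothesis size $2^{n/4}$ and success probability above $1/2$ requires more than $|G|/12$ queries.
\end{proposition}
\begin{proof}
We may assume $|G|\ge12$. Let $r=\lfloor n/2\rfloor-d-1>n/4$. The secret consists of independent uniform elements $\gamma_1,\dots,\gamma_r\in G$. For $x\in\{0,1\}^r$ put $\gamma^x=\gamma_1^{x_1}\cdots\gamma_r^{x_r}$. The target accepts
\[
g\base\cdot x_1\cdots x_r\cdot y_r\cdots y_1\cdot g'\base
\]
if $g\gamma^x=g'\gamma^y$, and it rejects all other words. Between loading and checking, it needs $2r$ copies of $G$, in which the letter $1$ multiplies on the right by $\gamma_i$ or $\gamma_i^{-1}$. Its size is $2r+2d+2\le n$.

The default accepts such a word exactly when $(g,x)=(g',y)$. It is right if $x=y$. If $x_i\ne y_i$, then $\gamma_i$ occurs exactly once in the equation, which therefore holds with probability $1/|G|$. An automaton for the default needs $|G|2^r$ states, and so $2^r$ orbits. Apply Lemma~\ref{lem:surprise} with $M=1$ and $\epsilon=1/|G|$, where an extension discloses the whole secret.
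\end{proof}

\subsection{Completing the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are Example~\ref{ex:G} and Theorem~\ref{thm:nominal}. For fixed $r$ and large $n$, the prime number theorem for arithmetic progressions gives a prime $p\equiv2\pmod3$ between $n/(8r+16)$ and $n/(4r+8)$. If $2d+2\le n/2$, the targets of Theorem~\ref{thm:lower} have size at most $n$. Taking $r=1$ proves (1). Taking $G$ trivial and $d=0$ proves (2), since $|A|p^{r+1}/2>n^r$ for large $n$.

For (3), regard $[k]=\{1,\dots,k\}$ as a set of atoms and let $G=S_k$ act on $\Sigma\times[k]$. As a base take the atoms $1,\dots,k$ in order, with a fixed label from $\Sigma$. Each target constructed above extends to a nominal automaton of the same size and of dimension $k$, as follows. The loading states store tuples of distinct atoms. In the other states, except the sink, the component in $G$ is replaced by an injection $\tau\colon[k]\to\At$. If the original automaton moves from $(1,x)$ to $(\gamma,x')$ on the letter $(\sigma,i)$, the new one moves from $(\tau,x)$ to $(\tau\circ\gamma,x')$ on $(\sigma,\tau(i))$. Transitions to the sink are kept, and atoms outside the image of $\tau$ also lead there.

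A learner for these nominal targets yields a learner for the original ones with no more queries. A word with more than $k$ distinct atoms is rejected, and any other word can be renamed into $\Sigma\times[k]$ and queried. A nominal hypothesis is replaced by its states supported by $[k]$. These form an $S_k$-automaton with no more orbits, which accepts the restricted language. If this automaton is correct, we are done. If not, its counterexample is also one for the nominal hypothesis. Since $|\Sigma\times[k]|\,|S_k|\ge|\Sigma|(k+1)!/2$, part (3) follows from (1) and Proposition~\ref{prop:exp}.
\end{proof}

In both constructions, the words used to verify (b) have length at most $n$. So, until the $M$th surprise, the teacher only gives counterexamples of length at most $n$. The algorithms of~\cite{rs,lsharp} make $O(|A|n^2+n\log m)$ queries, where $m$ bounds the length of counterexamples. Their term $|A|n^2$ is therefore optimal among all polynomial-time DFA learners. Likewise, taking $n=\Theta(k)$ in Theorem~\ref{thm:main}(3) shows that no learner for nominal automata keeps both its number of queries and its hypothesis size polynomial in $n$, $k$, and $m$.

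\section{Conclusion}

We have replaced the sufficient condition in the CALF correctness theorem by an exact one and determined the cost of meeting it. For the automata of Theorem~\ref{thm:main}, this cost is the number of transitions times the number of candidate targets of each. Up to a constant factor, no learner with small hypotheses does better than excluding the candidates one at a time.

\subparagraph{Related Work.}
Abstract learning algorithms with termination proofs appear in~\cite{barlocco,urbat,colcombet,trees,aristote}. They also apply to infinite state spaces, such as vector spaces over infinite fields, where Theorem~\ref{thm:upper} gives no bound. We know of no matching lower bounds in this line of work. Theorem~\ref{thm:correct} is a form of the Myhill--Nerode argument, and its role here is to remove consistency from the algorithms.

Refuting individual candidates follows the apartness approach of $L^{\#}$~\cite{lsharp}. Lemma~\ref{lem:refute} combines the breakpoint search of Rivest and Schapire~\cite{rs} with halving~\cite{littlestone}. Chase and Freitag~\cite{chase} earlier obtained a bound for binary DFAs that is independent of counterexample length, of order $n^3\log n$.

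Lower bounds for DFAs and Mealy machines are given by Balc\'azar et al.~\cite{balcazar} and Kruger et al.~\cite{kruger}. As far as we know, quadratic bounds were available only for particular algorithms or for learners that make few equivalence queries. Answering according to a language outside the hypothesis class is the idea behind approximate fingerprints~\cite{angluin90} and certificates~\cite{hellerstein}. Our targets adapt the familiar randomized test for equality by hashing.

Nominal automata were first learned by Moerman et al.~\cite{moerman}. Zhou~\cite{zhou} proved the bound $n^{O(k)}/k^k$ for any fixed nominal alphabet, and Theorem~\ref{thm:nominal} improves it for the alphabets $\Sigma\times\At$. The recent algorithm of Fujinami~\cite{fujinami} makes factorially many membership queries. Theorem~\ref{thm:main}(3) shows that a factorial number of queries is unavoidable. The marked sets in Appendix~\ref{sec:order} are a construction of Ellis, Ivan, and Leader~\cite{eil}.

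\subparagraph{Future Work.}
Our upper bounds count queries only. The vote in Lemma~\ref{lem:refute} is not efficient, and we do not know whether Theorem~\ref{thm:nominal} can be achieved in time polynomial in $n$, $k!$, $|\Sigma|$, and $m$. For large groups and polynomial hypothesis sizes beyond $c|A|n^2$, we prove only the lower bound $\Omega(|A|n^2+|G|)$, so the exact order remains open there. Nominal automata over ordered atoms are also left open.

\appendix

\section{Ordering the Permutations}\label{sec:order}

We prove Lemma~\ref{lem:order} by mapping each coset onto a set containing a large subcube of $2^B$, and then using a sparse family of sets that meets all such subcubes.

\subparagraph{From Cosets to Subcubes.}
Order $B$, and let $\mu(g)\subseteq B$ be the set of least elements of the cycles of $g$. Fix $g$ and a nonempty $J\subseteq B$. From the arrows $x\to g(x)$, delete those with $x\in J$. What remains consists of cycles and $|J|$ paths. The members of $g\,\Sym(J)$ are exactly the ways of joining the ends of these paths bijectively to their starts.

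Let $X_0$ contain the least elements of the remaining cycles and the least element lying on any path. Let $X_1$ contain the least elements of the other $|J|-1$ paths. Given $X\subseteq X_1$, close each path whose least element is in $X$ into a cycle of its own, and join all other paths into one cycle. This gives a member of the coset on which $\mu$ takes the value $X_0\cup X$.

\subparagraph{Marked Sets.}
We now use the construction of~\cite{eil}. Let $p$ be a prime. Choose a residue $m_0$ modulo $p$ and vectors $v_{m,x}\in\F_p^m$, for $m\le|B|$ and $x\in B$, all uniformly and independently. Call a set $X\subseteq B$ of size $m$ \emph{marked} if $m\equiv m_0\pmod p$ and the vectors $v_{m,x}$ with $x\in X$ are linearly dependent. A given set is marked with probability at most $p^{-1}\sum_{i\ge1}p^{-i}=1/(p(p-1))$. So for some choice, the set
\[
Z_p=\{g\in\Sym(B)\mid\mu(g)\text{ is marked}\}
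\]
has at most $|B|!/(p(p-1))$ elements.

We claim that $Z_p$ meets $g\,\Sym(J)$ whenever $|J|\ge2p+2$. In that case $|X_1|\ge2p+1$. Add at most $p-1$ elements of $X_1$ to $X_0$ to obtain a set $X'$ with $m=|X'|+2\equiv m_0\pmod p$. At least $p+2$ elements of $X_1$ are left. If the vectors $v_{m,x}$ with $x\in X'$ are dependent, add any two of these elements. Otherwise the quotient of $\F_p^m$ by their span is a plane, which has $p+1$ lines through the origin. Two of the remaining elements then have dependent vectors in the quotient, and we add those. In both cases we obtain a marked set of the form $X_0\cup X$ with $X\subseteq X_1$, which proves the claim.

\subparagraph{The List.}
For $0\le t\le|B|$, choose a prime $p_t$ with $2^t<p_t\le2^{t+1}$, so that $|Z_{p_t}|\le|B|!/4^t$. List the sets $Z_{p_t}$ by decreasing $t$ and then all other permutations, skipping repetitions.

If $|J|\ge6$, let $t$ be largest with $2^{t+2}+2\le|J|$. Then $2p_t+2\le|J|<10\cdot2^t$. The coset meets $Z_{p_t}$, so it has an element among the first
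\[
\sum_{t'\ge t}|B|!/4^{t'}=\tfrac43\,|B|!/4^t\le134\,|B|!/|J|^2
\]
permutations. For $|J|\le5$ this bound is trivial. Lemma~\ref{lem:order} therefore holds with $C_0=134$.

\end{document}
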